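\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\weight}{\mathsf{w}}
\newcommand{\AWGNC}{\mbox{\tiny AWGNC}}
\newcommand{\BSC}{\mbox{\tiny BSC}}
\newcommand{\maxfrac}{\mbox{\tiny max-frac}}
\newcommand{\dual}{^{\perp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On the Infinite Pseudoredundancy\\ of Random Binary Linear Codes}
\author{Claude}
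\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A short, self-contained proof is given of the theorem of
  Zumbr\"agel, Skachek, and Flanagan that almost all binary linear
  codes of a fixed rate have infinite AWGNC, BSC, and max-fractional
  pseudocodeword redundancy.  A single vector, which depends only on
  the block length, is shown to settle all three cases.  The
  Gilbert-Varshamov bound is not needed, since it is enough to know
  that an $n$-element set has at most $n^s$ nonempty subsets of size
  at most $s$.  Furthermore, constant upper bounds on the minimum
  pseudoweights are obtained from the same argument, with an explicit
  and exponentially small probability of failure.
\end{abstract}


\section{Introduction}

\IEEEPARstart{P}{seudocodewords} are the vectors that compete with the
transmitted codeword under linear-programming (LP) decoding
\cite{FWK,VK-covers}.  The harm that one of them does on a given
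channel is measured by its \emph{pseudoweight} \cite{FKKR,VK-covers}.
The set of pseudocodewords shrinks as redundant rows are appended to a
parity-check matrix, so one may hope to raise the minimum pseudoweight
all the way to the minimum distance of the code.  The least number of
rows with which this can be done is the \emph{pseudocodeword
  redundancy}, or \emph{pseudoredundancy}.

For the binary erasure channel this number is always finite, as was
shown by Schwartz and Vardy~\cite{SV}.  Kelley and Sridhara~\cite{KS}
conjectured the same for the binary symmetric channel (BSC).  The
conjecture was refuted by Zumbr\"agel, Skachek, and Flanagan
\cite[Theorems~III.2 and~III.5]{ZSF} (see also~\cite{ZFS}).  They
proved that a random code of fixed rate has, with probability tending
to one, infinite pseudoredundancy for the BSC, for the additive white
Gaussian noise channel (AWGNC), and for the max-fractional weight.
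Families of codes with finite pseudoredundancy are studied in
\cite{ZSF} and~\cite{LZGW}.

The proof in \cite{ZSF}, which is the only one known to us, is not
long.  It constructs one pseudocodeword for the AWGNC and another for
the BSC, both from the dual distance of the code.  It then invokes the
Gilbert-Varshamov bound for the code and for its dual, and makes an
asymptotic estimate for each channel.  The max-fractional case is
deduced from inequalities between pseudoweights proved
in~\cite{VK-covers}.

In this work, we reduce the proof to one vector and one union bound.
The vector spreads a unit mass evenly over $t$ coordinates, and
another unit mass evenly over the other $n-t$.  Its three
pseudoweights can be read off exactly, and each is less than $4t$.  It
is a pseudocodeword as soon as the dual distance is at least $n/t$.
Taking $t$ near $\sqrt n/2$, we therefore only have to exclude words of
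weight $O(\sqrt n)$ from the code and its dual, and the most naive
count does this.  No external result is used.

Two ideas are borrowed.  Pseudocodewords with two values were used by
Vontobel and Koetter \cite[Sect.~III]{VK-threshold} to bound LP
decoding thresholds in terms of the row weight, in particular for a
dense random parity-check matrix; for the BSC, an argument by LP
duality is given by Bazzi and Audah \cite[Sect.~3]{BA}.  The use of
the dual distance to treat all parity-check matrices at once is due to
\cite{ZSF}, and our vector is a rescaling of their BSC vector with
$n/t$ in place of the dual distance.  The simplification comes from
two observations: this vector makes a separate treatment of the other
two pseudoweights unnecessary, and the theorem does not depend on
either distance being linear in~$n$.

The paper is arranged as follows.  Section~\ref{sec:settings} recalls
the definitions, and Section~\ref{sec:random} contains the entire
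proof.  Section~\ref{sec:constant}, which is not needed for the
theorem, recovers the further observation in \cite{ZSF} that the
minimum pseudoweights stay bounded while the minimum distance grows
linearly.


\section{General Settings}\label{sec:settings}

Throughout, $\cC\subseteq\ff_2^n$ is a linear code and $\cC\dual$ is
its dual; their minimum distances are $d$ and $d\dual$.  A
\emph{parity-check matrix} of $\cC$ is any binary matrix $\bH$ with
kernel $\cC$.  Its rows may be linearly dependent, and all of them lie
in $\cC\dual$.  We write $\cI_j$ for the support of row $j$, and
$|\bv|$ for the Hamming weight of a word $\bv\in\ff_2^n$.

\subsection{Pseudocodewords and their weights}

The \emph{fundamental cone} $\cK(\bH)$ consists of the nonnegative
vectors $\bx\in\rr^n$ such that
\begin{equation}\label{eq:cone}
  x_\ell \le \sum_{i\in\cI_j\setminus\{\ell\}} x_i
  \qquad\text{for all $j$ and all $\ell\in\cI_j$} \:,
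\end{equation}
and its elements are the \emph{pseudocodewords} of $\bH$.

For a nonzero pseudocodeword $\bx$, let $\Phi(i)$ be the sum of its
$i$ largest coordinates, $i=0,\dots,n$, and extend $\Phi$ to $[0,n]$
by linear interpolation.  The three pseudoweights that concern us are
\cite{FKKR,VK-covers}
\begin{gather*}
  \weight_{\AWGNC}(\bx) = \frac{(\sum_i x_i)^2}{\sum_i x_i^2} \:,
  \qquad
  \weight_{\maxfrac}(\bx) = \frac{\sum_i x_i}{\max_i x_i} \:, \\[.5ex]
  \weight_{\BSC}(\bx) = 2\,\Phi^{-1}\big(\Phi(n)/2\big) \:.
\end{gather*}

\subsection{Pseudoredundancy}

For each of these, $\weight_{\min}(\bH)$ denotes the minimum over
$\cK(\bH)\setminus\{\bzero\}$.  The corresponding
\emph{pseudoredundancy} $\rho(\cC)$ is the least number of rows of a
parity-check matrix of $\cC$ with $\weight_{\min}(\bH)=d$, and
$\rho(\cC)=\infty$ when no such matrix exists.

\subsection{Random codes}

As in \cite{ZSF}, a \emph{random code} of length $n$ and rate $R=k/n$
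is the row space of a $k\times n$ matrix $\bG$ with independent,
uniformly distributed entries in $\ff_2$.


\section{Infinite Pseudoredundancy of Random Codes}\label{sec:random}

We first exhibit the pseudocodeword.

\begin{lemma}\label{lem:vector}
  Let $t$ be an integer with $1\le t\le n/2$, and suppose that
  $\cC\dual$ has no nonzero word of weight less than $n/t$.  Then
  \[ \bx = \Big(\,\underbrace{\tfrac1t,\dots,\tfrac1t}_{t}\,,\,
     \underbrace{\tfrac1{n-t},\dots,\tfrac1{n-t}}_{n-t}\,\Big) \]
  is a pseudocodeword of every parity-check matrix of $\cC$, and
  \[ \weight_{\BSC}(\bx)=\weight_{\maxfrac}(\bx)=2t \:, \quad
     \weight_{\AWGNC}(\bx)=4t\Big(1-\frac tn\Big) \:. \]
  In particular, all three pseudoweights are less than $4t$.
\end{lemma}

\begin{IEEEproof}
  Every coordinate of $\bx$ lies between $1/(n-t)$ and $1/t$.  If
  $\ell\in\cI_j$, then row $j$ is a nonzero word of $\cC\dual$, so
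  $|\cI_j|\ge n/t$ and
  \[ \sum_{i\in\cI_j\setminus\{\ell\}} x_i \ge \frac{n/t-1}{n-t}
     = \frac1t \ge x_\ell \:. \]
  This is (\ref{eq:cone}).  The weights follow from $\Phi(t)=1$,
  $\Phi(n)=\sum_i x_i=2$, $\max_i x_i=\frac1t$, and
  $\sum_i x_i^2=\frac1t+\frac1{n-t}$.
\end{IEEEproof}

\begin{theorem}[cf.\ \cite{ZSF}]\label{thm:main}
  Fix $0<R<1$, and let $\cC$ be a random code of length $n$ and rate
  $R$.  With probability tending to $1$ as $n\to\infty$, every
  parity-check matrix $\bH$ of $\cC$ satisfies
  \[ \weight_{\min}(\bH) < 2\sqrt n \le d \]
  for the AWGNC, BSC, and max-fractional pseudoweights.  Hence all
  three pseudoredundancies are infinite.
\end{theorem}

\begin{IEEEproof}
  Let $n\ge4$ and $t=\lfloor\sqrt n/2\rfloor$, so that
  \[ 4t \le 2\sqrt n \le n/t \le 4\sqrt n \:. \]
  Call a nonzero word \emph{light} if its weight is less than $n/t$.
  If $\cC\cup\cC\dual$ contains no light word, then $d\ge n/t$, and
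  $\weight_{\min}(\bH)<4t$ for every $\bH$ by
  Lemma~\ref{lem:vector}.\footnote{In this case $\cC\ne\{\bzero\}$,
    because $\cC\dual$ has no word of weight one.}  So it suffices to
  show that this happens with probability tending to $1$.

  Fix a word $\bv\ne\bzero$.  It lies in $\cC\dual$ exactly when
  $\bG\bv^T=\bzero$, which has probability $2^{-k}$.  It lies in $\cC$
  with probability at most $2^{k-n}$, because $\bu\bG$ is uniformly
  distributed for each nonzero $\bu\in\ff_2^k$.  Thus, if $N$ is the
  number of light words,
  \begin{equation}\label{eq:union}
    \Pr\big[\,\cC\cup\cC\dual\text{ has a light word}\,\big]
    \le N\,(2^{-k}+2^{k-n}) \:.
  \end{equation}
  The support of a light word can be written as a list of
  $\lfloor n/t\rfloor$ positions, with repetitions allowed, so
  $N\le n^{4\sqrt n}$.  Therefore the right-hand side of
  (\ref{eq:union}) is at most
  $2^{4\sqrt n\log_2 n}\,(2^{-Rn}+2^{-(1-R)n})$, which tends to $0$.
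\end{IEEEproof}

\begin{remark}
  The proof gives slightly more than was stated.
  (i)~The rate need not be fixed: the bound tends to $0$ whenever
  $\min\{k,n-k\}\ge5\sqrt n\log_2 n$.
  (ii)~Only the bounds $\Pr[\bv\in\cC\dual]\le2^{-k}$ and
  $\Pr[\bv\in\cC]\le2^{k-n}$ were used.  By symmetry they also hold
  when $\cC$ is the kernel of a uniformly random $(n-k)\times n$
  matrix.  They hold for a uniformly random $k$-dimensional subspace
  as well, since the two probabilities are then
  $(2^{n-k}-1)/(2^n-1)$ and $(2^k-1)/(2^n-1)$.
\end{remark}


\section{Constant Upper Bounds}\label{sec:constant}

Neither Lemma~\ref{lem:vector} nor inequality~(\ref{eq:union}) depends
on the particular choice of $t$.  A better count of the light words
allows us to keep $t$ constant.

\begin{proposition}\label{prop:constant}
  Let $t$ be an integer with $1\le t\le n/2$, and let $\cC$ be a
  random code of length $n$ and rate $R=k/n$.  Except with probability
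  at most
  \begin{equation}\label{eq:explicit}
    (et)^{n/t}\,(2^{-k}+2^{k-n}) \:,
  \end{equation}
  we have $d\ge n/t$, and every parity-check matrix of $\cC$ has
  minimum BSC and max-fractional pseudoweights at most $2t$ and
  minimum AWGNC pseudoweight less than $4t$.  For fixed $0<R<1$ there
  is a constant $t$ for which (\ref{eq:explicit}) is exponentially
  small in $n$.
\end{proposition}

\begin{IEEEproof}
  The standard estimate
  \[ N\,t^{-n/t} \le \sum_{\bv\in\ff_2^n} t^{-|\bv|}
     = \Big(1+\frac1t\Big)^{n} \le e^{n/t} \]
  gives $N\le(et)^{n/t}$.  Insert this into (\ref{eq:union}) and apply
  Lemma~\ref{lem:vector}.  For the last assertion, take any $t$ with
  $\frac1t\log_2(et)<\min\{R,1-R\}$.
\end{IEEEproof}

\begin{remark}
  For an arbitrary code with $t=\lceil n/d\dual\rceil\le n/2$,
  Lemma~\ref{lem:vector} gives the BSC bound
  $2\lceil n/d\dual\rceil$ of \cite[Lemma~III.4]{ZSF}, together with
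  the AWGNC bound $4\lceil n/d\dual\rceil$.  If $n/d\dual=a$ is fixed
  and $n\to\infty$, the AWGNC bound of \cite[Lemma~III.1]{ZSF} tends
  to $(1+a)^2$.  The value $4\lceil a\rceil$ is smaller than this for
  all $a\ge3$, although it can be larger for $a<3$.
\end{remark}

\begin{example}
  At rate $1/2$ we may take $t=10$, since $\log_2(10e)<4.765$.  For
  $n=1000$ the quantity (\ref{eq:explicit}) is below $2\cdot10^{-7}$.
  Outside an event of this probability the random code has $d\ge100$,
  whereas every one of its parity-check matrices has a pseudocodeword
  with BSC pseudoweight $20$ and AWGNC pseudoweight $39.6$.
\end{example}


\end{document}
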